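# Forecast linear augmented projection attains the optimal multivariate linear forecast

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forecast linear augmented projection (FLAP) adjusts a forecast of $m$ series using forecasts of $p$ linear combinations of them. Its error variance is known to be non-increasing in $p$. We identify the limit when the combinations have random weights and are forecast univariately. With $L$ lags, for almost every stationary process, the variance falls strictly until it equals that of the optimal vector autoregression, at exactly $p=mL$. Even optimised weights need more than $(m-1)L/4$ components. With the infinite past, FLAP converges to the multivariate Wiener–Kolmogorov predictor for almost every VARMA process of dimension $m\ge3$. For $m=2$ this fails on an open set of processes. When the autoregressions and the error covariance matrix are estimated without shrinkage, FLAP with $mL$ components equals the least squares vector autoregression almost surely, provided only that the data have a density.

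## 1 Introduction

Univariate forecasts of enough linear combinations of a multivariate series contain, with rare exceptions, everything needed for the best multivariate linear forecast. We prove that the FLAP method of Yang et al. (2024) extracts it.

FLAP forms linear combinations of the series, called components, forecasts them, and reconciles these forecasts with those of the original series. The main result of Yang et al. (2024, Theorem 2.2) is that, with a known error covariance matrix, an extra component never increases the error variance of any series. This leaves open what the limit is, how many components are needed, and what happens when the covariance matrix is estimated.

A small example suggests the answers. Let $y_{1,t+1}=y_{2,t}+\varepsilon_{t+1}$, where $y_2$ and $\varepsilon$ are independent white noises with unit variance. Both series are white, so their univariate forecasts are zero. The components $y_1\pm y_2$ have the AR(1) forecasts $\hat c_\pm=\pm(y_{1,t}\pm y_{2,t})/3$. Hence $\frac32(\hat c_++\hat c_-)=y_{2,t}$, which is the optimal forecast of $y_{1,t+1}$. As the two components are added, the FLAP error variance of $y_1$ falls from $2$ to $5/3$ to its minimum of $1$.

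The mechanism is that a univariate forecast depends nonlinearly on the weights, although the component depends on them linearly. The discrepancies between direct and indirect forecasts can therefore span far more than $m$ dimensions. We show that they usually span all the information available.

FLAP uses the minimum trace projection of Wickramasuriya et al. (2019). The closest later work is by Li et al. (2026), who extend the variance inequality to general measurement systems, analyse the gain from one component, and learn the weights from data. Nguyen et al. (2026) study reconciliation as a way of pooling information, and observe that combining the univariate forecasts of a fixed hierarchy can fall short of the full-information forecast. The loss from forecasting a fixed aggregate by its own past is classical (Kohn, 1982; Lütkepohl, 1987). To our knowledge, it has not been shown before that augmentation removes this loss.

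Our proofs borrow from several fields. The regression form of the projection is known (Møller et al., 2024; Nguyen et al., 2026). The finite-lag argument is an elementary instance of the idea behind the Hilbert–Burch theorem (Eisenbud, 1995). For the infinite past we use Abel's elimination method, as developed for analytic continuation by Pirio (2005), and then argue in the spirit of the converse of Abel's theorem (Griffiths, 1976). The bivariate counterexample adapts the generalised eigenfunctions of Toeplitz operators (Rosenblum, 1965).

Section 2 states the positive results, Section 3 gives two counterexamples, and Section 4 concludes. All proofs are in the Appendix.

## 2 FLAP with univariate component forecasts

### 2.1 Method and notation

Let $y_t\in\mathbb R^m$, $m\ge2$, be weakly stationary with mean zero and autocovariances $\Gamma_k=\mathrm E(y_{t+k}y_t')$. Fix a horizon $h\ge1$ and a memory $L\in\{1,2,\dots,\infty\}$. Let $\mathcal X$ be the closed linear span of the entries of $y_{t-j}$, $0\le j<L$.

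For finite $L$ we assume that $\dim\mathcal X=mL$. For $L=\infty$ we assume a VARMA$(k_1,k_2)$ model
$$A(B)y_t=\Theta(B)\varepsilon_t,\qquad \operatorname{Var}(\varepsilon_t)=\Sigma>0 .$$
Here $B$ is the lag operator, $A(0)=\Theta(0)=I$, and $\det A$ and $\det\Theta$ have no zeros in the closed unit disc. "Almost every" refers to Lebesgue measure on the parameters.

The method has three steps.

1. *Components.* Choose a matrix $\Phi$ with nonzero rows $\phi_1',\dots,\phi_p'$. Put $C=[-\Phi\ \ I_p]$ and $J=[I_m\ \ 0]$.
2. *Base forecasts.* Let $\hat c(\phi)$ be the best linear predictor of $\phi'y_{t+h}$ from $\phi'y_{t-j}$, $0\le j<L$. Let $\hat y$ be any zero-mean, finite-variance forecast of $y_{t+h}$ that does not depend on $\Phi$. Stack $\hat y,\hat c(\phi_1),\dots,\hat c(\phi_p)$ into $\hat z$, with error covariance matrix $W_h$.
3. *Projection.* With $^+$ denoting the Moore–Penrose inverse, set
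$$\tilde y^{(p)}=J\{I-W_hC'(CW_hC')^{+}C\}\hat z,\qquad \tilde y^{(0)}=\hat y. \tag{1}$$

### 2.2 Strict monotonicity and the limit

Define the discrepancy $\delta(\phi)=\hat c(\phi)-\phi'\hat y$, and let $\mathcal D_p=\operatorname{span}\{\delta(\phi_1),\dots,\delta(\phi_p)\}$.

**Lemma 2.1.** *The adjustment $\tilde y^{(p)}-\hat y$ is the entrywise orthogonal projection of $y_{t+h}-\hat y$ onto $\mathcal D_p$.*

Proof in Appendix A.1.

Call the component forecasts **complete** if the only $\xi\in\mathcal X$ for which $\phi\mapsto\operatorname{Cov}(\xi,\hat c(\phi))$ is linear is $\xi=0$. This property does not involve $\hat y$.

Let $\mathcal H$ be the span of $\mathcal X$ and the entries of $\hat y$, and let $\nu=\dim\mathcal H\le\infty$. Let $y^*$ be the best linear predictor of $y_{t+h}$ from $\mathcal H$. When the entries of $\hat y$ lie in $\mathcal X$, this is the optimal multivariate linear forecast with memory $L$. Otherwise it is at least as accurate as that forecast.

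**Theorem 2.1 (Strict monotonicity and limit).** *Suppose that the component forecasts are complete, and draw $\phi_1,\phi_2,\dots$ independently from any density on $\mathbb R^m$. With probability one the weights have the following properties.*

1. *$CW_hC'$ is nonsingular for every finite $p\le\nu$.*
2. *If $\hat y_i\ne y_i^*$, the error variance of $\tilde y_i^{(p)}$ is strictly smaller than that of $\tilde y_i^{(p-1)}$ for every finite $p$ with $1\le p\le\nu$.*
3. *If $\nu<\infty$, then $\tilde y^{(p)}=y^*$ for all $p\ge\nu$. If $\nu=\infty$, then $\tilde y^{(p)}\to y^*$ in mean square.*

Proof in Appendix A.2.

The main work, in the next two subsections, is to establish completeness.

### 2.3 Optimality with finitely many lags

For finite $L$, the coefficient vector of $\hat c(\phi)$ is $R(\phi)^{-1}r(\phi)$, where
$$R(\phi)=(\phi'\Gamma_{i-j}\phi)_{i,j=1}^L,\qquad r(\phi)=(\phi'\Gamma_{h+j-1}\phi)_{j=1}^L .$$
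Common factors of polynomials are always understood to be non-constant and over $\mathbb C$.

**Theorem 2.2 (Exact number of components).** *Let $m\ge2$, $h\ge1$ and $L<\infty$.*

1. *If the $L\times L$ minors of $[R(\phi)\ \ r(\phi)]$ have no common factor, the component forecasts are complete.*
2. *This condition holds for almost every $(\Gamma_0,\dots,\Gamma_{L+h-1})$. It also holds for almost every VARMA$(k_1,k_2)$ process with $k_1\ge1$.*
3. *Let $\hat y$ consist of the univariate $L$-lag forecasts of the series. For almost every $(\Gamma_0,\dots,\Gamma_{L+h-1})$, every $\Phi$ that gives $\tilde y^{(p)}=y^*$ has*
$$p\ \ge\ \frac{Lm(m-1)}{4m-2}\ >\ \frac{(m-1)L}{4}.$$

Proof in Appendix A.3.

Thus, from any suboptimal base forecast in $\mathcal X$, random weights reach the optimum with exactly $mL$ components. Optimising the weights, as suggested by Yang et al. (2024) and pursued by Li et al. (2026), can reduce this number by at most a constant factor.

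**Example 2.1.** The simulation of Yang et al. (2024) uses a VAR(3) with $m=70$. For almost every such process, AR(3) forecasts of $210$ random components reproduce the forecast of the true model. The limit is the same for every base forecast in $\mathcal X$ and every density of the weights. This agrees with their finding that different base forecasts and weights approach the same one-step accuracy, although their selected ARIMA models and shrinkage estimator lie outside our assumptions.

### 2.4 Optimality with the infinite past

For $L=\infty$, each component is forecast by its true univariate ARMA model. Write $x(z)=(z+z^{-1})/2$, $d(z)=\det A(z)$ and $n=(m-1)k_1+k_2$, and assume $n\ge1$. The symmetric part of
$$\operatorname{adj}A(z)\,\Theta(z)\Sigma\Theta(1/z)'\operatorname{adj}A(1/z)'$$
equals $P(x(z))$ for a symmetric matrix polynomial $P$ of degree at most $n$. This polynomial is positive definite on $[-1,1]$.

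Let $P(\infty)$ be the coefficient of $x^n$. For $x\in\hat{\mathbb C}=\mathbb C\cup\{\infty\}$, put $q_x(\phi)=\phi'P(x)\phi$. The spectrum of $\phi'y_t$ is then $q_{\cos\omega}(\phi)/|d(e^{i\omega})|^2$, up to the factor $2\pi$. Let $\Delta(\phi)$ be the discriminant of $x\mapsto q_x(\phi)$ as a binary form of degree $n$, with $\Delta=1$ if $n=1$.

Call the process **separated** if, for every $x\in\hat{\mathbb C}$,

- (a) $\operatorname{rank}P(x)\ge2$;
- (b) $q_x$ has no factor in common with $\Delta$, or with any $q_{\tilde x}$ for $\tilde x\ne x$.

Finally, write $1/d(z)=\sum_k\pi_kz^k$, with $\pi_k=0$ for $k<0$.

**Theorem 2.3 (Convergence to the Wiener–Kolmogorov predictor).** *Let $m\ge3$ and $L=\infty$.*

1. *If the process is separated and $(\pi_{h-n},\dots,\pi_{h-1})\ne0$, the component forecasts are complete.*
2. *For any orders $(k_1,k_2)\neq(0,0)$, almost every VARMA$(k_1,k_2)$ process satisfies these conditions for all $h\ge1$ if $k_1\ge1$, and for all $h\le k_2$ if $k_1=0$.*

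Proof in Appendices A.4 and A.5.

In the omitted case, $k_1=0$ and $h>k_2$, the univariate and multivariate forecasts are all zero. In every other case, Theorems 2.1 and 2.3 show that the multivariate predictor is almost always a limit of linear combinations of univariate predictors.

### 2.5 Estimation of $W_h$

We now drop stationarity and known moments. Given $y_1,\dots,y_T$ and a finite $L$, regress $\phi'y_{t+h}$ on $\phi'y_t,\dots,\phi'y_{t-L+1}$ by least squares over $t=L,\dots,T-h$, without intercept. Let the base forecast be any linear function of $y_t,\dots,y_{t-L+1}$, with coefficients that may depend on the data. In (1), replace $W_h$ by the uncentred second-moment matrix of the in-sample residuals.

**Theorem 2.4 (Exact finite-sample equivalence).** *Let $m\ge2$ and $T-h-L+1\ge mL$. Suppose that $(y_1,\dots,y_T)$ has a joint density. Draw the weights as in Theorem 2.1, independently of the data. Then, almost surely, estimated FLAP with $p=mL$ has the same coefficients as the least squares regression of $y_{t+h}$ on $y_t,\dots,y_{t-L+1}$.*

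Proof in Appendix A.6.

The two methods therefore give the same out-of-sample forecasts and have the same finite-sample risk. If the process is also stationary and ergodic with finite variance, the ergodic theorem shows that the FLAP coefficients converge to the optimal $L$-lag coefficients. There is no exceptional set of autocovariances in this statement.

## 3 Counterexamples

### 3.1 Exceptional processes

"Almost every" cannot be replaced by "every" in Theorems 2.2 and 2.3.

**Example 3.1.** Let $y_t=\varepsilon_t+S\varepsilon_{t-1}$ with standard Gaussian innovations, where $S\ne0$ is skew-symmetric and $\|S\|<1$. Since $\phi'S\phi=0$, every component is white noise and every univariate forecast is zero. Starting from univariate base forecasts, FLAP has one-step error variance $I+SS'$ for every $\Phi$. The optimum with the infinite past is $I$.

Theorem 2.4 still applies to this process. The sampling errors in the fitted autoregressions create discrepancies that the population forecasts lack.

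### 3.2 Two series and the infinite past

The restriction $m\ge3$ in Theorem 2.3 is also necessary.

**Theorem 3.1 (Failure on an open set).** *Let $m=2$, $L=\infty$ and $h=1$, with univariate base forecasts. There is a non-empty open set of VAR(3) processes for which the FLAP error variance of the first series exceeds the optimum by at least a positive constant. The constant does not depend on $p$ or $\Phi$.*

Proof in Appendix A.7.

## 4 Conclusion

For almost every process, the monotone sequence of Yang et al. (2024) decreases strictly to the optimal multivariate error variance. This holds with finitely many lags when $m\ge2$, and for VARMA processes with the infinite past when $m\ge3$. With estimated quantities, FLAP moves from the base forecast at $p=0$ to the unrestricted vector autoregression at $p=mL$. The number of components thus acts as a regularisation parameter.

Several questions remain. We have not shown that our algebraic conditions are necessary, and we give no rate of convergence when $L=\infty$. Theorem 2.4 does not cover shrinkage estimators of $W_h$. The least number of optimised components is determined only up to a constant factor.

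## Appendix: Proofs

We use four standard facts. For (F2) and (F3) see Mumford (1976), and for (F4) see Hannan (1970).

- **(F1)** A nonzero real-analytic function on a connected open set vanishes only on a null set.
- **(F2)** If $Y$ is a projective variety, an algebraic subset of $\mathbb C^N\times Y$ projects onto an algebraic subset of $\mathbb C^N$.
- **(F3)** An irreducible complex variety remains path-connected after a proper algebraic subset is removed.
- **(F4)** A real matrix Laurent polynomial of degree at most $k$ that is Hermitian positive definite on the unit circle equals $\Theta(z)\Sigma\Theta(1/z)'$ for an invertible moving average of order $k$.

### A.1 Proof of Lemma 2.1

Let $e$ be the error of $\hat z$, and let $\delta=C\hat z$ be the vector of discrepancies. The realised values satisfy the constraints, so $Ce=-\delta$. Hence (1) reads
$$\tilde y^{(p)}=\hat y+\operatorname{Cov}(y_{t+h}-\hat y,\delta)\operatorname{Var}(\delta)^+\delta. \qquad\square$$

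### A.2 Proof of Theorem 2.1

For $\xi\in\mathcal H$, put $f_\xi(\phi)=\operatorname{Cov}(\xi,\delta(\phi))$. This function is real-analytic on the connected set $\mathbb R^m\setminus\{0\}$. For finite $L$ it is rational. For $L=\infty$, the forecast filter is determined by the symmetric functions of the $n$ zeros of $z^nq_{x(z)}(\phi)$ in the unit disc (see A.4). These are analytic in $\phi$, because no zero lies on the unit circle.

Suppose that $f_\xi\equiv0$. Then $\operatorname{Cov}(\xi,\hat c(\phi))=\phi'\operatorname{Cov}(\hat y,\xi)$ is linear in $\phi$. By completeness, the projection of $\xi$ onto $\mathcal X$ is zero. The same identity then gives $\operatorname{Cov}(\hat y,\xi)=0$, so $\xi=0$.

By (F1), $f_\xi\ne0$ almost everywhere whenever $\xi\ne0$. In particular, a newly drawn discrepancy almost surely avoids any given proper closed subspace of $\mathcal H$. Hence $\dim\mathcal D_p=p$ for $p\le\nu$. With Lemma 2.1, this proves item 1, and item 3 for finite $\nu$.

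Almost surely the weights are dense in the support of their distribution, which has positive measure. If $\xi\in\mathcal H$ is orthogonal to every $\mathcal D_p$, then $f_\xi$ vanishes on that support, so $\xi=0$. Thus $\bigcup_p\mathcal D_p$ is dense in $\mathcal H$, which completes item 3.

For item 2, put $g=y_i^*-\hat y_i\neq0$. The excess error variance of $\tilde y_i^{(p)}$ over $y_i^*$ is $\operatorname{dist}(g,\mathcal D_p)^2$. Suppose that $p<\nu$ and $g\notin\mathcal D_p$, and let $\xi$ be the residual of $g$ after projection onto $\mathcal D_p$. Almost surely $f_\xi(\phi_{p+1})\ne0$, so the distance falls strictly.

If $p+1<\nu$, then $\delta(\phi_{p+1})$ almost surely avoids the proper subspace $\mathcal D_p+\mathbb Rg$. Hence $g\notin\mathcal D_{p+1}$, and induction finishes the proof. $\square$

### A.3 Proof of Theorem 2.2

*Item 1.* Let $\xi\in\mathcal X$ satisfy $\operatorname{Cov}(\xi,\hat c(\phi))=u'\phi$. Let $V$ be the $L\times m$ matrix with rows $\operatorname{Cov}(y_{t-j},\xi)'$, $0\le j<L$. Put $w(\phi)=R(\phi)^{-1}V\phi$. Then
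$$\begin{bmatrix}R(\phi)\\ r(\phi)'\end{bmatrix}w(\phi)=\begin{bmatrix}V\phi\\u'\phi\end{bmatrix}.$$
By Cramer's rule, the product of $w$ with any $L\times L$ minor is a polynomial vector. The reduced denominator of each entry of $w$ therefore divides all the minors, and so is constant. Thus $w$ is polynomial. It is also homogeneous of degree $-1$, so $w=0$. Hence $V=0$ and $\xi=0$.

*Item 2.* A common factor of the minors is homogeneous, so it has a nontrivial zero on every complex plane through the origin. It therefore suffices that
$$\operatorname{rank}[R(\phi)\ \ r(\phi)]=L\quad\text{for all complex }\phi=(a,b,0,\dots,0)'\ne0. \tag{2}$$
By (F2), condition (2) fails on an algebraic set of autocovariances. VARMA autocovariances are rational in the parameters, so one VAR(1) example proves both assertions.

Take independent series with unit variances. Let the first be AR(1) with coefficient $\alpha\in(0,1)$, and let the others be white. With $\Omega=(\alpha^{|i-j|})$,
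$$R=a^2\Omega+b^2I,\qquad r=a^2\alpha^h\Omega e_1 .$$
A nonzero left null vector of $[R\ \ r]$ forces $a\ne0$. It is then an eigenvector of $\Omega$ whose first entry is zero. This is impossible, since $\Omega^{-1}$ is tridiagonal with nonzero entries next to the diagonal.

*Item 3.* Let $K$ collect the skew-symmetric parts of $\Gamma_h,\dots,\Gamma_{h+L-1}$. It has $\kappa=Lm(m-1)/2$ coordinates. Fix all the other coordinates of the autocovariances.

The coefficients of the univariate forecasts do not depend on $K$. Every FLAP forecast has the form $\hat y+G\delta$, with $G\in\mathbb R^{m\times p}$ and weights of unit length. Its coefficient matrix therefore lies in a semialgebraic set that does not depend on $K$ and has dimension at most $mp+(m-1)p$.

The optimal coefficient matrix is $[\Gamma_h\cdots\Gamma_{h+L-1}]$ times the inverse covariance matrix of the lags. It is rational in the autocovariances. Its derivative in $K$ has rank $\kappa$ at white noise, and hence almost everywhere. An immersion of $\mathbb R^\kappa$ maps only a null set into a semialgebraic set of dimension less than $\kappa$. By Fubini's theorem, if $p(2m-1)<\kappa$, the optimum is attainable only on a null set of autocovariances. $\square$

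### A.4 Proof of Theorem 2.3, item 1

Let $\xi\in\mathcal X$ satisfy $\operatorname{Cov}(\xi,\hat c(\phi))=u'\phi$, and define
$$v(z)=u+\sum_{i\ge0}\operatorname{Cov}(y_{t-i},\xi)\,z^{h+i}.$$
The coefficients are square-summable because the spectral density is bounded. We show that $v$ is a polynomial of degree less than $h$, which gives $\xi=0$.

**Step 1: a functional equation.** For real $\phi\neq0$, let $x_1,\dots,x_n\in\hat{\mathbb C}$ be the roots of $x\mapsto q_x(\phi)$. Write $x_j=x(\lambda_j)$ with $|\lambda_j|<1$, and put $\theta(z)=\prod_j(1-\lambda_jz)$. The Wold filter of $\phi'y_t$ is $\theta/d$. Let $\psi$ be its Taylor polynomial of degree $h-1$.

The $h$-step error filter is $E=\psi d/\theta=1-z^ha(z)$, where $\hat c(\phi)=a(B)\phi'y_t$. The assumption on $\xi$ says that
$$\oint\phi'v(z)\,E(1/z)\,\frac{dz}{z}=0$$
on a circle of radius between $\max_j|\lambda_j|$ and $1$. When the $\lambda_j$ are distinct and nonzero, taking residues gives
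$$\sum_{j=1}^n\kappa_j\,\phi'v(\lambda_j)+\phi'\rho=0. \tag{3}$$
Here $\rho=\operatorname{Res}_{z=0}v(z)E(1/z)/z$ is a fixed vector of symmetric Laurent polynomials in $\lambda_1,\dots,\lambda_n$, and
$$\kappa_j=\frac{\lambda_j^{1-h}\chi_j\,d(1/\lambda_j)}{\prod_{i\ne j}(1-\lambda_i/\lambda_j)},\qquad \chi_j=[z^{h-1}]\,\frac{\prod_{i\ne j}(1-\lambda_iz)}{d(z)} .$$
We used $\psi(1/\lambda_j)=\lambda_j^{1-h}\chi_j$, which is a telescoping sum.

**Step 2: complex weights.** Let $Z\subset\hat{\mathbb C}$ be any finite set that is closed under $z\mapsto1/z$ and contains $0,\infty,\pm1$ and all $z$ with $\det P(x(z))=0$. Put
$$U=\{\phi\in\mathbb C^m:\Delta(\phi)\ne0,\ q_x(\phi)\ne0\text{ for all }x\in x(Z)\},\qquad Q_x=\{\phi\in\mathbb C^m:q_x(\phi)=0\}.$$
On $U$ the roots $x_j$ are distinct, and each gives two choices $\lambda_j^{\pm1}\notin Z$. Near $x=\infty$ we use the form $x^{-n}q_x$ and the coordinate $1/x$.

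Call $\phi\in Q_{x_0}$ *ordinary* if $\Delta(\phi)\ne0$, $P(x_0)\phi\ne0$, and $q_x(\phi)\ne0$ for all $x\in x(Z)\setminus\{x_0\}$. By separation, the ordinary points are dense in $Q_{x_0}$, and so they span $\mathbb C^m$. If $x_0\notin x(Z)$, they form the set $Q_{x_0}\cap U$. This set is path-connected by (F3), because a quadric of rank $m\ge3$ is irreducible.

By the implicit function theorem, each ordinary point of $Q_{x(z_0)}$ lies on a holomorphic curve $\phi(z)\in Q_{x(z)}$. We call such a curve a *section*. For $z\ne z_0$ near $z_0$ it lies in $U$. The other $n-1$ roots are holomorphic along it and avoid $x(Z)$, including at $z_0$.

We need two further facts.

**(A)** *For each $\phi\in U$ and each $j$, some loop in $U$ based at $\phi$ continues $\lambda_j$ to $1/\lambda_j$, while every other $\lambda_i$ traces a contractible loop in $\hat{\mathbb C}\setminus Z$.*

The form $q_1$ is irreducible and $P(x)$ never vanishes, so $q_x(\phi)$ is irreducible in $\mathbb C[x,\phi]$. By (F3), there is a path in $U$ that ends close to an ordinary point of $Q_1$ and along which $x_j$ becomes the root near $1$. Follow this path, circle $Q_1$ once, and return along the same path. On the small circle $x_j$ winds once around the branch point $1$, which inverts $\lambda_j$. The other roots stay in small discs that avoid $x(Z)$. This proves (A).

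**(B)** *For finite $\lambda_2,\dots,\lambda_n\notin\{0,\pm1\}$, some choice of the $\lambda_i^{\pm1}$ makes $\chi_1\ne0$.*

The polynomials $1-\lambda_iz$ and $1-z/\lambda_i$ span those of degree at most one. The products $\prod_{i\ge2}(1-\lambda_i^{\pm1}z)$ therefore span those of degree at most $n-1$. If $\chi_1$ vanished for every choice, we would have $\pi_{h-1}=\dots=\pi_{h-n}=0$. This proves (B).

**Step 3: $v$ continues along every path that avoids a finite set.** By analyticity, (3) holds in a complex neighbourhood of a real point of $U$. No $\lambda_j$ is constant there, since no $q_x$ is the zero form. By (A) and (B), $\chi_1\not\equiv0$, and hence $\kappa_1\not\equiv0$.

For $j\ge2$, the gradients of $\lambda_1$ and $\lambda_j$ are not everywhere parallel. Otherwise two quadrics $Q_{x_1}$ and $Q_{x_j}$ would share a piece of hypersurface, contrary to (b).

Let $\mathbb K=\mathbb C(\phi,\lambda_1,\dots,\lambda_n)$. This is a field of algebraic functions that is closed under differentiation. For suitable indices $a,b$, the vector field
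$$X_j=(\partial_a\lambda_j)\partial_b-(\partial_b\lambda_j)\partial_a$$
satisfies $X_j\lambda_j=0$ and $X_j\lambda_1\not\equiv0$.

Consider identities of the form
$$\beta\,\phi'v^{(N)}(\lambda_1)+\sum_{k<N}b_k'v^{(k)}(\lambda_1)+b+\sum_{j\ge2}\sum_s\beta_{js}\,g_{js}(\lambda_j)=0, \tag{4}$$
where the coefficients lie in $\mathbb K$, $\beta\ne0$, and the $g_{js}$ are finitely many holomorphic functions of one variable. Equation (3) has this form with $N=0$.

Divide (4) by a nonzero $\beta_{2s}$ and apply $X_2$. The result again has the form (4), with $N+1$ in place of $N$ and leading coefficient $\beta X_2\lambda_1/\beta_{2s}\ne0$. The number of terms with $j=2$ falls, and an index that had no terms acquires none. Repeating this removes $j=2$, then $j=3$, and so on. We reach an identity (4) with no double sum.

Choose a nearby point at which the coefficients are regular, $\beta\ne0$, $\nabla\lambda_1\neq0$ and $P(x_1)$ is nonsingular. The level set of $\lambda_1$ through this point is a piece of an irreducible quadric. It therefore contains $m$ linearly independent points arbitrarily close by. Through each, take a line transversal to the level set and parametrise it by $z=\lambda_1$. Restricting the identity to these lines and solving gives
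$$v^{(N)}(z)=\sum_{k<N}H_k(z)v^{(k)}(z)+f(z),$$
with $H_k$ and $f$ algebraic.

Solutions of a linear differential system continue wherever its coefficients do, and if $N=0$ then $v$ is itself algebraic. Enlarge $Z$ to contain the poles and branch points of all branches of the coefficients. Then $v$ continues along every path in $\hat{\mathbb C}\setminus Z$. We call the resulting germs *branches* of $v$.

**Step 4: $v$ is rational.** A *relation* at $\phi\in U$ is an identity (3) near $\phi$, for some choice of the $\lambda_j^{\pm1}$, with $v$ replaced in each of the $n$ terms by some branch. Continuation along a path in $U$ turns relations into relations.

*Claim.* Let $w$ be a branch at $z\notin Z$, and let $\phi\in Q_{x(z)}\cap U$. For every choice of $\lambda_2^{\pm1},\dots,\lambda_n^{\pm1}$, there is a relation at $\phi$ with $\lambda_1(\phi)=z$ and with $w$ in its first term.

Suppose that $(z,w)$ occurs in one relation. Moving within the connected set $Q_{x(z)}\cap U$ keeps $\lambda_1$ and $w$ fixed, so every $\phi$ in that set is reached. By (A), every choice of $\lambda_2^{\pm1},\dots,\lambda_n^{\pm1}$ is then reached, again without changing $w$.

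Each $z\notin Z$ has a neighbourhood that carries a section. Moving along that section passes the property to the continuations of $w$ in the neighbourhood. The original germ of $v$ occurs in a relation, and any path is covered by finitely many such neighbourhoods. This proves the claim.

Now fix $z_0\in Z$. Take sections $\phi^1(z),\dots,\phi^m(z)$ through linearly independent ordinary points of $Q_{x(z_0)}$. On each section, use (B) to choose $\lambda_2,\dots,\lambda_n$ with $\chi_1\ne0$ at $z_0$.

Let $w$ be any branch at a point near $z_0$, and restrict the relation given by the claim to $\phi^a(z)$. For $j\ge2$, the point $\lambda_j$ stays in a small disc that avoids $Z$, so the branch in the $j$th term is holomorphic through $z_0$. All the $\kappa_j$ and $\rho$ are meromorphic at $z_0$, and $\kappa_1\not\equiv0$. Hence each $\phi^a(z)'w(z)$ extends meromorphically to a full neighbourhood of $z_0$, and so does $w$.

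Thus $v$ continues meromorphically along every path in the sphere. By the monodromy theorem it is single-valued, and hence rational.

**Step 5: $v$ is a polynomial of degree less than $h$.** By the claim, (3) now holds throughout $U$ for all choices of the $\lambda_j^{\pm1}$. The Taylor coefficients of $v$ tend to zero, so $v$ has no pole in the closed unit disc.

Suppose that $v$ has a pole at $z_0$, where $1<|z_0|<\infty$, with leading coefficient $b\ne0$. Let $\lambda_1\to z_0$ along a section through any ordinary point $\phi^*$ of $Q_{x(z_0)}$, choosing the other $\lambda_j$ so that $\chi_1\ne0$ at $\phi^*$. Since $d(1/z_0)\ne0$, the coefficient $\kappa_1$ has a nonzero limit. All other terms of (3) stay bounded, so $b'\phi^*=0$. The ordinary points span $\mathbb C^m$, so $b=0$, a contradiction. Hence $v$ is a polynomial.

Suppose that its degree is $k\ge h$, with leading coefficient $b$. Let $\lambda_1\to\infty$ in the same way, through an ordinary point $\phi^*$ of $Q_\infty$. The first term of (3) is
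$$\lambda_1^{k+1-h}\{\chi_1\,b'\phi^*+o(1)\}.$$
For $j\ge2$, the coefficient $\kappa_j$ is bounded, because $\chi_j$ is affine in $\lambda_1$ and the denominator contains $1-\lambda_1/\lambda_j$. The vector $\rho$ is also bounded. Indeed, on a small fixed circle about zero, $\psi(1/z)=O(|\lambda_1|)$ and $1/\theta(1/z)=O(|\lambda_1|^{-1})$.

Thus $b'\phi^*=0$ at every ordinary point, and again $b=0$. Hence $\deg v<h$. $\square$

### A.5 Proof of Theorem 2.3, item 2

The $\pi_k$ and the coefficients of $P$ are polynomials in the parameters. If $k_1\ge1$, the case $d(z)=1-z/2$ shows that $\pi_{h-1}\not\equiv0$. If $k_1=0$ and $h\le k_2=n$, the horizon condition holds because $\pi_0=1$. It remains to prove separation.

In (b) we may replace $q_{\tilde x}$ by the divided difference $(q_x-q_{\tilde x})/(x-\tilde x)$, in any affine coordinate on $\hat{\mathbb C}$. We may also allow $\tilde x=x$, since a factor common to $q_x$ and its derivative in $x$ already violates (b). Having a common factor is an algebraic condition. By (F2), each of (a) and (b) therefore fails on an algebraic set of parameters. It suffices to give one model for each.

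We start from a *diagonal model* of $m$ independent ARMA$(k_1,k_2)$ series. Their spectra $r_i(x)$ each have $k_1$ finite poles and $k_2$ finite zeros, all of them real and distinct. We choose these generically, so that for distinct $i,j,l$, each of $r_j$ and $r_j/r_l$ takes distinct values at the zeros and poles of $r_i$. Write $F(x(z))=P(x(z))/\{d(z)d(1/z)\}$.

**A model satisfying (a).** Give the innovations small nonzero correlations. Outside small discs around the poles, the bound $\operatorname{rank}P\ge m-1\ge2$ persists by compactness. In the disc around a pole of $r_i$, the block of $F$ that omits row and column $i$ is nonsingular. This deals with every point except the pole itself.

At the pole, $P$ is a nonzero multiple of the residue of $F$. For $j\neq i$, its $(j,j)$ entry is zero and its $(i,j)$ entry is not. Its rank is therefore at least two.

**A model satisfying (b): construction.** Let $G_0=\operatorname{diag}(r_i)$ if $k_2\ge k_1$, and $G_0=\operatorname{diag}(1/r_i)$ otherwise. Then $G_0$ belongs to the family
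$$G(x)=\sum_{i=0}^{e}M_ix^i+\sum_k\frac{\pm u_ku_k'}{x-a_k},\qquad e=|k_1-k_2|.$$
The poles $a_k$ and the signs are fixed. The symmetric matrices $M_i$ and the vectors $u_k$ are free. Put $G(\infty)=M_e$. A generic real member near $G_0$ has the following two properties.

*(i) Away from the poles, $G(x)$ and the divided difference $G[x,\tilde x]$ are linearly independent, also when $\tilde x=x$.*

Fix finite $x$ and $\tilde x$. The diagonal entries of $G[x,\tilde x]$ are non-constant polynomials in disjoint sets of parameters. So this matrix vanishes only in codimension at least three. When it is nonzero, dependence confines $M_0$ to a line, which has codimension at least five.

For $\tilde x=\infty$, the same argument applies with $M_e$ in place of $M_0$. The divided difference is replaced by $G(x)-x^eM_e$, or by the next coefficient of the expansion at infinity if $x=\infty$ as well. The pairs $(x,\tilde x)$ form a two-dimensional family, so (i) holds generically.

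*(ii) The $u_k$ are pairwise non-parallel, and so are the kernels of $G$ at the zeros of $\det G$.*

The first assertion is clear. The zeros of $\det G$ are simple, so the kernels vary analytically. Add $\epsilon$ to each off-diagonal entry of $G_0$. The kernel belonging to a zero $x_0$ of the $i$th diagonal entry moves to
$$e_i-\epsilon\sum_{j\ne i}e_j/G_{0,jj}(x_0)+O(\epsilon^2),$$
where the $e_i$ are the coordinate vectors. These directions are distinct by the choice of the $r_i$.

Take $F=G$ if $k_2\ge k_1$, and $F=G^{-1}$ otherwise. Then $F$ is positive definite on $[-1,1]$ and is $O(x^{k_2-k_1})$ at infinity. It has $mk_1$ simple real poles, with residues $\pm uu'$ for pairwise non-parallel real vectors $u$.

Choose $A$ of degree $k_1$ with $A(0)=I$ and $A(z)u=0$ at the corresponding points $|z|>1$. This linear system is nonsingular in the diagonal model, and hence nearby. Then $A(z)F(x(z))A(1/z)'$ is a Laurent polynomial of degree at most $k_2$. By (F4), $F$ is the spectrum of a VARMA$(k_1,k_2)$ process, whose $P$ is close to that of the diagonal model.

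**Coprimality of the forms.** This $P$ has rank one at the poles of $F$, rank $m-1$ at $mk_2$ other points, and rank $m$ elsewhere.

The forms of rank $m$ are irreducible. By (i), each is coprime to all the other forms and to its own derivative. The forms of rank one are pairwise coprime by (ii). The finitely many remaining pairs are a singular form with its derivative, or a form of rank $m-1$ with another singular form. These pairs are coprime in the diagonal model, and hence nearby.

**Coprimality with $\Delta$.** Suppose that $\Delta$ vanishes on a component $D$ of some $Q_{x_0}$. On an open piece of $D$ there is then a holomorphic multiple root $x(\phi)$. It is not constant, because each form is coprime to its derivative. Differentiating $q_{x(\phi)}(\phi)=0$ along $D$ shows that $P(x(\phi))\phi$ is normal to $D$.

If $P(x_0)$ has rank one, then $D=\{u'\phi=0\}$ with $u$ real. It follows that $u'P(x)^{-1}u=0$ for infinitely many $x$, and hence identically. This contradicts positive definiteness on $[-1,1]$.

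Otherwise the normal to $D$ is $P(x_0)\phi$. Then $\phi$ is a right eigenvector of $P(x)^{-1}P(x_0)$, where $x=x(\phi)$, and $P(x)\phi$ is a left eigenvector for the same eigenvalue. Their product is $q_x(\phi)=0$, so the eigenvalue is multiple. This happens for infinitely many $x$, and hence for every $x$ with $P(x)$ nonsingular.

In the diagonal model, however, the eigenvalues $r_i(x_0)/r_i(x)$ of $F(x)^{-1}F(x_0)$ are distinct points of $\hat{\mathbb C}$ for generic $x$. This is true even when $x_0$ is a pole. Multiply the characteristic polynomial by the common denominator of $F$, evaluated at $x_0$. Since the residues have rank one, the result is continuous in $x_0$ and in the parameters of $G$, including at the poles. Near $x_0=\infty$, use $x_0^{-n}P(x_0)$ in place of $F(x_0)$.

By compactness of $\hat{\mathbb C}$, for all $G$ close enough to $G_0$, every $x_0$ has some $x$ that gives distinct eigenvalues. This contradiction proves (b). $\square$

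### A.6 Proof of Theorem 2.4

Condition on the data, and replace covariances by uncentred sample moments over $t=L,\dots,T-h$. The matrix of all $mL$ regressors has full column rank almost surely. Indeed, rank deficiency is an algebraic condition, and it is avoided when series $i$ is a unit impulse at time $iL$.

The proofs of Lemma 2.1, Theorem 2.1 and item 1 of Theorem 2.2 use only the inner product, and the fact that $R$ and $r$ are quadratic in $\phi$. They therefore give the stated equality of coefficients once the sample version of (2) holds. By (F2), it suffices to find one data set that satisfies (2).

Let series 1 be a unit impulse at time $L$. Let series 2 equal one for $T-h-L<t\le T-h$, and zero at other times. Leave the last observation $y_T$ free in both series. There are at least $2L$ rows, so the two lag matrices are supported on disjoint rows. Up to a constant factor,
$$R=a^2I+b^2\Lambda'\Lambda,$$
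where $\Lambda$ is the lower triangular $L\times L$ matrix of ones.

This matrix is singular for only finitely many ratios $a:b$, all with $b\ne0$. For a null vector $w$, the vector $\Lambda w$ is an eigenvector of $\Lambda\Lambda'$. The inverse of $\Lambda\Lambda'$ is tridiagonal with nonzero entries next to the diagonal. Hence the null space is one-dimensional and $(\Lambda w)_L\ne0$.

The observation $y_T$ enters $w'r$ only through the term $(\phi'y_T)\,b\,(\Lambda w)_L$. A generic $y_T$ therefore makes $w'r\ne0$ at all these ratios, which is (2). $\square$

### A.7 Proof of Theorem 3.1

We construct a bounded functional on filters that annihilates every univariate error filter, but not the optimal one.

**A loop.** For $\phi=(1,s)'$, write $q_x(\phi)=a(x)+2b(x)s+c(x)s^2$. For $x\in[-1,1]$, let $\tau(x)$ be its root in the upper half-plane. Consider the models
$$A(z)=\begin{bmatrix}1-\alpha z&-(z+z^3)\\0&1\end{bmatrix},\qquad\Sigma=I. \tag{5}$$
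At $\alpha=0$ we have $a=1+4x^2$, $b=4x^3-2x$, $c=1$ and $\tau=-b+i\sqrt{a-b^2}$.

This curve is immersed. It has exactly one self-intersection, at $x_\pm=\pm1/\sqrt2$ with $\tau=i\sqrt3$, and the crossing is transversal. These properties persist for all nearby VAR(3) processes, with $x_\pm$ varying continuously. We work in such a neighbourhood, and write $\oint$ for integration along the loop $\tau([x_-,x_+])$.

**The functional.** Let $x\in(x_-,x_+)$. The cubic $\tilde x\mapsto q_{\tilde x}(1,\tau(x))$ has the simple root $x$. Its other roots are $x(\lambda_2)$ and $x(\lambda_3)$, with $|\lambda_2|,|\lambda_3|<1$. Define
$$u_x(z)=\frac1{(1-2xz+z^2)(1-\lambda_2z)(1-\lambda_3z)},\qquad V_x(z)=\frac{u_x(z)}{d(1/z)}\begin{bmatrix}2b(x(z))+\tau(x)c(x(z))\\c(x(z))\end{bmatrix}.$$
Let CT denote the constant Laurent coefficient on a circle of radius just below one.

For real $s$, let $E_s=d/\theta$ be the one-step error filter of $\phi'y_t$, with error variance $\sigma_s^2$. For any $s$, put $f_s(z)=q_{x(z)}(1,s)/\{d(z)d(1/z)\}$. Then
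$$(s-\tau)\,\phi'V_x=(f_s-f_\tau)\,d\cdot u_x .$$
The function $f_\tau\,d\cdot u_x$ is a constant multiple of $z^{-1}(1-\lambda_2/z)(1-\lambda_3/z)/d(1/z)$, so it contains only negative powers of $z$. Also $f_s(z)E_s(1/z)=\sigma_s^2/E_s(z)$. Therefore
$$\mathrm{CT}\,[E_s(1/z)\,\phi'V_x(z)]=\frac{\sigma_s^2}{s-\tau(x)}. \tag{6}$$

For $k\ge0$, let $v_k=\oint[z^k]V_x\,d\tau/\tau$. For a row filter $H(z)=\sum_{k\ge0}H_kz^k$, put $\ell(H)=\sum_kH_kv_k$.

**Boundedness.** The two quadratic factors in the denominator of $u_x$ have no common root for any $x\in[x_-,x_+]$. So $u_x$ is a sum of two partial fractions whose numerators are uniformly bounded.

With $x=\cos\omega$, the coefficients of the first fraction are combinations of $\sin(k\omega)/\sin\omega$ and $\sin((k+1)\omega)/\sin\omega$. Their integrals against a bounded function are square-summable by Bessel's inequality.

Let $\eta$ be the distance from $x$ to $\{x_-,x_+\}$. As $\eta\to0$, exactly one of $\lambda_2,\lambda_3$ approaches the unit circle. By transversality, its distance from the circle is at least a constant times $\eta$. The coefficients of the second fraction are thus $O(e^{-\gamma k\eta})$ for some $\gamma>0$, and their integrals are $O(1/k)$.

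Finally, $V_x$ is obtained from $u_x$ and $\tau u_x$ by fixed multipliers with summable coefficients. Hence $(v_k)$ is square-summable, and the coefficients of $V_x$ are uniformly bounded. We may therefore integrate (6):
$$\ell(E_s\phi')=\sigma_s^2\oint\frac{d\tau}{\tau(s-\tau)}=0,$$
because the loop lies in the upper half-plane. By scaling and continuity, $\ell$ annihilates the error filter of every component.

**The optimal filter.** Let $A_{1\cdot}$ be the first row of $A$. By dominated convergence, $\ell(A_{1\cdot})$ is continuous in the VAR parameters. For the model (5),
$$\mathrm{CT}[A_{1\cdot}(1/z)V_x]=\mathrm{CT}\big[(1-\alpha/z)\{z+z^3+\tau(1-\alpha z)\}u_x\big]=\tau-\alpha(1-\alpha\tau+\tau\mu),$$
where $\mu=2x+\lambda_2+\lambda_3$. Hence $\ell(A_{1\cdot})=-\alpha\oint\mu\,d\tau$. We show that this integral is nonzero at $\alpha=0$.

At $\alpha=0$ we have $|\tau|^2=1+4x^2$, so the rest of the curve lies outside the loop. For $s$ inside the loop, $z^3q_{x(z)}(1,s)$ has three zeros in the unit disc. Their sum is a bounded holomorphic function of $s$. Its boundary value is $e^{\pm i\omega}+\lambda_2+\lambda_3$, with the same sign along the whole loop. By Cauchy's theorem,
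$$\oint\mu\,d\tau=\oint e^{\mp i\omega}\,d\tau .$$

Integration by parts makes this a nonzero multiple of
$$\int_{\pi/4}^{3\pi/4}e^{\mp i\omega}(\tau-i\sqrt3)\,d\omega=\int_{\pi/4}^{3\pi/4}(2x^2-4x^4)\,d\omega\ \mp\int_{x_-}^{x_+}\big(\sqrt3-\sqrt{a-b^2}\big)\,dx,$$
where the terms that are odd in $x$ have cancelled.

The first integral on the right equals $1-\pi/4<1/4$. The second integrand is at least the concave function $\sqrt3-\sqrt{1+4x^2}$, so its integral is at least $(\sqrt3-1)/\sqrt2>1/2$. The total is nonzero for either sign. Hence $\ell(A_{1\cdot})\ne0$ for small $\alpha\ne0$, and so on an open set of VAR(3) processes.

**The gap.** With univariate base forecasts, Lemma 2.1 shows that the FLAP error of the first series is a linear combination of univariate errors. Its filter $H$ therefore satisfies $\ell(H)=0$.

Let $f_{\min}>0$ be the smallest eigenvalue of $A(z)^{-1}\Sigma A(1/z)'^{-1}$ on the unit circle. By Pythagoras' theorem, the excess error variance is the variance of $(H-A_{1\cdot})(B)y_{t+1}$. By the Cauchy–Schwarz inequality, this is at least
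$$f_{\min}\,\frac{|\ell(A_{1\cdot})|^2}{\sum_k\|v_k\|^2}>0 .$$
The bound does not depend on $p$ or $\Phi$. $\square$
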